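# Every polyphase sequence lies in a complementary set of nearly optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt proved that every $q$-phase sequence of length $n=2^m$, with $q$ even, lies in a complementary set of size $2^{k+1}$, where $k$ is read off from the associated Boolean function. For almost all sequences this size is $n$. We prove that every $q$-phase sequence, of any length $n$, lies in a $q$-phase complementary set of size $O_q(P+\log^2 n)$. Here $P$ is the largest peak-to-mean envelope power ratio (PMEPR) of a Galois conjugate of the sequence. For binary and quaternary sequences it is the PMEPR itself. No complementary set containing the sequence has fewer than $P$ members, so the bound is optimal up to a constant factor whenever $P\ge\log^2 n$. For almost all sequences it reduces the size from $n$ to $O(\log^2 n)$.

## 1. Introduction

Fix an even integer $q\geq 2$. Let $\xi=e^{2\pi\sqrt{-1}/q}$, and let $\mu$ be the group of $q$th roots of unity. We identify a *$q$-phase sequence* $(a_0,\dots,a_{n-1})\in\mu^n$ with the polynomial $A(z)=\sum a_iz^i$, and put
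$$\operatorname{PMEPR}(A)=\frac1n\max_{|z|=1}|A(z)|^2 .$$

A list $B_1,\dots,B_N$ of such sequences is a *complementary set of size $N$* if their aperiodic autocorrelations sum to zero at every nonzero shift. Equivalently, $\sum_i|B_i(z)|^2=Nn$ on the unit circle. Repeated members are allowed, but Remark 8 shows how to avoid them. Let $N(A)$ be the least size of a complementary set of $q$-phase sequences of length $n$ that contains $A$.

### Previous results

Paterson [1] observed that $N(A)\ge \operatorname{PMEPR}(A)$. Upper bounds go back to Golay [2], Davis and Jedwab [3] and Paterson [1]. Schmidt extended them to all sequences of length $2^m$. For $f:\{0,1\}^m\to\mathbb Z_q$, let $A_f$ be the sequence whose entry at position $\sum x_j2^j$ is $\xi^{f(x)}$.

**Theorem S** (Schmidt [4, Theorem 5]). *Suppose there are $k<m$ variables such that every assignment of values to them turns $f$ into a function*
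$$\frac q2\sum_{i=1}^{m-k-1}x_{\pi(i)}x_{\pi(i+1)}+(\text{affine}),$$
*where $\pi$ is an ordering of the other variables that may depend on the assignment. Then $N(A_f)\le 2^{k+1}$.*

The hypothesis always holds with $k=m-1$, giving the bound $n$.

Stinchcombe [5], Chen, Wang and Chao [6], and Sarkar, Majhi and Liu [7] obtained better bounds for certain other restricted functions, such as paths with isolated vertices. The paraunitary construction of Wang, Ma, Gong and Xue [8] contains Theorem S and gives many further families. See [9] for recent work on algebraic constructions. Du and Jiang [10] constructed quaternary complementary sets of size $O(\log n)$ for every length.

All of these improvements concern sequences with special algebraic or recursive structure. I know of no earlier bound $N(A)\le n^{1-c}$, with $c>0$, for typical $A$, and of no general upper bound on $N(A)$ in terms of peak power.

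### New results

Let $\Gamma$ be the Galois group of $\mathbb Q(\xi)/\mathbb Q$. It consists of the maps $\xi\mapsto\xi^t$ with $\gcd(t,q)=1$, and it acts on polynomials coefficientwise. For a list $\mathcal A=(A_1,\dots,A_r)$ of $q$-phase sequences of length $n$, define
$$P(\mathcal A)=\frac1n\max_{\sigma\in\Gamma}\ \max_{|z|=1}\ \sum_{i=1}^r|A_i^\sigma(z)|^2 .$$
Let $N(\mathcal A)$ be the least size of a complementary set of $q$-phase sequences of length $n$ containing the whole list. For a single sequence and $q\in\{2,4,6\}$ we have $P(A)=\operatorname{PMEPR}(A)$.

**Theorem 1.** *For every even $q$ there is a constant $C_q$ such that every list $\mathcal A$ of $q$-phase sequences of length $n\ge2$ satisfies*
$$P(\mathcal A)\ \le\ N(\mathcal A)\ \le\ C_q\bigl(P(\mathcal A)+\log^2 n\bigr).$$

The lower bound is Paterson's observation applied to each conjugate. The upper bound is new.

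Paterson asked for the strongest possible generalization of his theorem on complementary sets (see [1] and [7, Section I]). Theorem 1 determines the best possible set size for every sequence, up to a constant factor and an additive $O(\log^2n)$. Like Schmidt's $k$, the parameter $P$ is easy to find: by (F1) below, $|\Gamma|$ Fourier transforms determine $P(A)$ within a factor of 2.

The next result measures the gain over Theorem S.

**Corollary 2.** *Let $n=2^m$ with $m\to\infty$.*

1. *Almost all $q$-phase sequences satisfy $N(A)=O_q(m^2)$. Theorem S gives a bound below $n$ for at most $nq^{3n/4}$ of the $q^n$ sequences.*
2. *Let $q=2$ and fix $t\ge2$. Almost all $f$ in the Reed–Muller code $\mathrm{RM}(t,m)$ satisfy $N(A_f)=O_t(m\,n^{1/(2^t-1)})$. For almost all of them the bound of Theorem S exceeds $n/m^3$.*
3. *There are $c,N_0>0$, depending only on $q$, such that for every $N\ge N_0$ at least $\frac12q^{2^j}$ sequences satisfy $N(A)\le N$, where $j=\min(m,\lfloor c\sqrt N\rfloor)$. Theorem S supplies at most $2^{O_q(Nm\log m)}$ such sequences.*

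The count in part 3 exceeds that of Theorem S already when $N$ is a large multiple of $(\log\log n)^2$.

The improvement is asymptotic, and it concerns the size of the complementary set rather than the PMEPR of a given sequence. When $2^{k+1}=O(m^2)$, Theorem S may still be the better bound. Almost all binary sequences have PMEPR of order $\log n$ [11], so for them $N(A)$ lies between constant multiples of $\log n$ and $\log^2n$. I do not know its true order.

### Method

We maintain the sum of the autocorrelations of the sequences chosen so far, and halve its degree in each of $O(\log n)$ rounds. A round first adds random sequences that cancel the sum in expectation. It then cancels the remaining noise exactly at all large shifts, using a digit expansion whose place values are Rudin–Shapiro polynomials.

The overall scheme is in the spirit of iterative absorption in design theory [12]. The sampling step uses Krivine's idea of inverting a correlation function entrywise [13]. The digits are chosen by Spencer's theorem [14], in the manner of the binary rounding of [15]. Cancelling cross terms with Hadamard matrices goes back to Tseng and Liu [16].

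## 2. Notation and standard tools

Constants may depend on $q$ only. Put $\lambda=\log_2n$ and $d=|\Gamma|$.

For a Laurent polynomial $F=\sum F_sz^s$, write
$$F^*=\sum\overline{F_s}\,z^{-s},\qquad \|F\|_\infty=\max_{|z|=1}|F(z)|,\qquad \operatorname{ht}F=\max_s|F_s| .$$
If the coefficients lie in $\mathbb Q(\xi)$, put $\|F\|=\max_{\sigma\in\Gamma}\|F^\sigma\|_\infty$. Every $\sigma\in\Gamma$ commutes with complex conjugation.

Let $\rho(F)$ be $FF^*$ with its constant term deleted. A list is complementary exactly when $\sum\rho(B_i)=0$. A nonnegative function differs from its mean by at most its maximum, so
$$\Bigl\|\sum_i\rho(X_i)\Bigr\|\le\Bigl\|\sum_iX_iX_i^*\Bigr\|. \tag{1}$$

An *$L$-residual* is a Laurent polynomial $R=R^*$ over $\mathbb Z[\xi]$ with $R_0=0$ and $R_s=0$ for $|s|\ge L$.

The Golay–Rudin–Shapiro polynomials are defined by
$$G_0^\pm=1,\qquad G_{j+1}^\pm=G_j^+\pm z^{2^j}G_j^- .$$
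They are $\pm1$ sequences of length $2^j$, and $|G_j^+|^2+|G_j^-|^2=2^{j+1}$ on the circle.

We use four groups of standard facts.

**(F1) Discretization.** If $F$ is supported in an interval of $M$ integers, then $\|F\|_\infty$ is at most twice the maximum of $|F|$ over the $8M$th roots of unity. This follows from Bernstein's inequality for the derivative.

**(F2) Tents.** For integers $u$ and $\ell\ge1$, put
$$\Lambda_{u,\ell}(s)=\max(0,\,1-|s-u|/\ell),\qquad \Lambda_{u,\ell}F=\sum_s\Lambda_{u,\ell}(s)F_sz^s .$$
Then $\sum_{u\in\ell\mathbb Z}\Lambda_{u,\ell}(s)=1$. The operator $\Lambda_{u,\ell}$ is convolution with a modulated Fejér kernel of $L^1$ norm 1. Hence it does not increase the supremum norm, even for vector-valued polynomials. It commutes with $\Gamma$.

**(F3) Flat signings.** Spencer's theorem [14] says that for any real $M\times M$ matrix $Q$ with entries in $[-1,1]$, there is $\varepsilon\in\{\pm1\}^M$ such that all entries of $Q\varepsilon$ are $O(\sqrt M)$. Apply it, with $16M$ in place of $M$, to the real and imaginary parts at the points in (F1). It follows that every subset $S$ of an interval of $M$ integers has a *flat signing*: a polynomial $D=\sum_{s\in S}\pm z^s$ with $\|D\|_\infty=O(\sqrt M)$.

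**(F4) Concentration** (see [17]). For $p=1,2$, let
$$\|Z\|_{\psi_p}=\inf\{v>0:\mathbb E\exp(|Z/v|^p)\le2\}.$$
We have $\|Z\|_{\psi_1}=O(\|Z\|_{\psi_2})$ and $\||Z|^2\|_{\psi_1}=\|Z\|_{\psi_2}^2$. Centering increases these norms by at most a constant factor. A uniform conditional bound on them implies the same unconditional bound.

The following inequalities extend to complex values by taking real and imaginary parts.

* *Bounded differences.* If $Z$ is a function of independent variables and changes by at most $c_i$ when the $i$th changes, then $\|Z-\mathbb EZ\|_{\psi_2}=O\bigl((\sum c_i^2)^{1/2}\bigr)$.
* *Gaussian concentration.* If $Z$ is a $v$-Lipschitz function of a standard Gaussian vector, then $\|Z-\mathbb EZ\|_{\psi_2}=O(v)$.
* *Hanson–Wright.* If $\eta$ has independent centered coordinates in $[-2,2]$ and $W$ has zero diagonal, then $\|\eta^TW\eta\|_{\psi_1}=O(\|W\|_{\rm F})$, where $\|W\|_{\rm F}$ is the Frobenius norm.
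* *Bernstein.* If $Z_1,\dots,Z_K$ are independent and centered with $\|Z_i\|_{\psi_1}\le v$, then $|\sum Z_i|=O\bigl(v(\sqrt{Kt}+t)\bigr)$ with probability at least $1-4e^{-t}$.

Finally, a finite Toeplitz matrix $(F_{i-j})$ has operator norm at most $\|F\|_\infty$. The operator norm is also submultiplicative for the entrywise product, by Schur's inequality.

## 3. Blocks

Suppose $X_1,\dots,X_h$ have coefficients in $\mu\cup\{0\}$ and their supports, some possibly empty, partition an interval of $M$ integers. Let $h$ be a power of two, and let $(\epsilon_{ij})$ be the Sylvester–Hadamard matrix of order $h$. Since $-1\in\mu$, the polynomials $B_i=\sum_j\epsilon_{ij}X_j$ are, after a shift, $q$-phase sequences of length $M$. They satisfy
$$B_1=\sum_jX_j,\qquad \sum_i\rho(B_i)=h\sum_j\rho(X_j). \tag{2}$$

When $h=128$ we call $(X_j)$ a *block* of length $M$. Its *parts* are the $X_j$, its *correlation* is $\sum_j\rho(X_j)$, and its *expansion* is $(B_i)$. We mention only the nonzero parts. In particular, a single sequence is a block.

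Our aim is to find blocks whose correlations sum to zero. The first lemma lets us use short blocks.

**Lemma 3 (padding).** *Suppose $K$ $q$-phase sequences satisfy $\sum\rho(B_i)=0$. Suppose each length is either $n$ or a power of two at most $n/2$, and each length occurs an even number of times. Then the members of length $n$ lie together in a complementary set of length $n$ and size at most $2K+O(\lambda^2)$.*

*Proof.* Let $h$ be the least power of two with $h\ge\lambda+2$. Every positive integer $M'\le n$ is a sum of at most $h$ powers $2^j$. Place the corresponding $G_j^+$ side by side and apply (2). Do the same with the $G_j^-$. Together these give a binary complementary set $Y_1,\dots,Y_{2h}$ of length $M'$.

For each length $M<n$ in the given list, add fewer than $h$ Golay pairs of length $M$ so that the number of members of that length is divisible by $2h$. This adds $O(\lambda^2)$ sequences in total.

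Divide the members of length $M$ into batches $B_1,\dots,B_{2h}$. Taking $M'=n-M$, replace each batch by the $4h$ sequences $B_i\pm z^MY_i$. Their correlations sum to
$$2\sum\rho(B_i)+2\sum\rho(Y_i)=2\sum\rho(B_i).$$
Replace each original member $B$ of length $n$ by $B$ and $-B$. All lengths are now $n$, and the total correlation is still zero. ∎

The second lemma removes the largest shifts of the given sequences. We cut the sequences along tents, because a sharp cut could increase the peak by an unbounded factor.

**Lemma 4 (first step).** *Let $n\ge128$, and let $L_0$ be the power of two with $n/32<L_0\le n/16$. Each $A_i\in\mathcal A$ can be split into the parts of a block of length $n$ so that the total correlation of these $r$ blocks is an $L_0$-residual of norm $O\bigl((P(\mathcal A)+\lambda)L_0\bigr)$.*

*Proof.* Put $\ell=L_0/2$ and $P=P(\mathcal A)$. Parseval's identity gives $r\le P$.

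Independently for each $i$ and $s$, assign the $s$th term of $A_i$ to a part $X_{i,u}$, choosing $u\in\{0,\ell,\dots,64\ell\}$ with probability $\Lambda_{u,\ell}(s)$. There are at most 65 parts, each supported in fewer than $L_0$ consecutive positions.

Write $X_{i,u}=\Lambda_{u,\ell}A_i+E_{i,u}$. By (F2), $\sum_i|\Lambda_{u,\ell}A_i^\sigma(z)|^2\le Pn$ on the circle.

For fixed $u,\sigma,z$, the variables $E_{i,u}^\sigma(z)$ are independent and centered, with $\psi_2$ norm $O(\sqrt n)$. Apply Bernstein's inequality to their centered squared moduli, with $t$ a large multiple of $\lambda$. A union bound and (F1) give an outcome for which
$$\sum_i|E_{i,u}^\sigma(z)|^2=O\bigl(n(r+\lambda)\bigr)\quad\text{for all }u,\ \sigma\text{ and }|z|=1 .$$
Hence $\|\sum_{i,u}X_{i,u}X_{i,u}^*\|=O((P+\lambda)n)$. Now use (1). ∎

## 4. Random sequences with prescribed correlations

**Lemma 5.** *Let $c_0=1/(2ed)$. Let $\Theta$ be an $M\times M$ Hermitian matrix over $\mathbb Q(\xi)$ with zero diagonal and $\|\Theta^\sigma\|_{\rm op}\le c_0$ for all $\sigma\in\Gamma$. There is a random $b\in\mu^M$ such that, for each $\sigma$, the vector $x=b^\sigma$ has the following properties.*

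* *(a) $\mathbb E\,x_i\overline{x_j}=\Theta^\sigma_{ij}$ for $i\ne j$.*
* *(b) $\|\sum_i x_iz^i\|_{\psi_2}=O(\sqrt M)$ whenever $|z|=1$.*
* *(c) For each complex matrix $W$ with zero diagonal, $Z=\sum W_{ij}x_i\overline{x_j}$ satisfies $\|Z-\mathbb EZ\|_{\psi_1}=O(\sqrt M\,\|W\|_{\rm op})$.*

*Proof.* Choose $w\in\mu^M$ uniformly, and put
$$H_{ij}=\sum_{\tau\in\Gamma}\tau\bigl(\overline{w_i}\,\Theta_{ij}\,w_j\bigr).$$
The entries are field traces, so they are rational. Thus $H$ is real and symmetric with zero diagonal. It is a sum of unitary conjugates of the $\Theta^\tau$, so $\|eH\|_{\rm op}\le1/2$.

Define $\Sigma_{ii}=1$ and $\Sigma_{ij}=\operatorname{arsinh}(eH_{ij})$ for $i\ne j$. The Taylor series of $\operatorname{arsinh}$ has no constant term, and its coefficients have modulus at most 1. Schur's inequality therefore gives
$$\|\Sigma-I\|_{\rm op}\le\sum_{j\ge1}2^{-j}=1 .$$
So $0\preceq\Sigma\preceq2I$.

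Let $g=\Sigma^{1/2}g'$, where $g'$ is a standard Gaussian vector independent of $w$, and put $y_i=\sin g_i$. Given $w$, the vector $y$ is centered and is a $\sqrt2$-Lipschitz function of $g'$. Given $w$ and $g'$, choose independent signs $\varepsilon_i$ with means $y_i$. Set
$$b_i=w_i\varepsilon_i,\qquad \eta=\varepsilon-y .$$

(a) For $i\ne j$,
$$\mathbb E[\varepsilon_i\varepsilon_j\mid w]=\tfrac12\,\mathbb E\bigl[\cos(g_i-g_j)-\cos(g_i+g_j)\mid w\bigr]=e^{-1}\sinh\Sigma_{ij}=H_{ij}.$$
The element $\omega=w_i\overline{w_j}$ is uniform in $\mu$, and distinct elements of $\Gamma$ restrict to distinct characters of $\mu$. Hence
$$\mathbb E\,x_i\overline{x_j}=\sum_\tau\Theta_{ij}^\tau\ \mathbb E\bigl[\sigma(\omega)\overline{\tau(\omega)}\bigr]=\Theta^\sigma_{ij}.$$

(b) Split the sum as $\sum\sigma(w_i)z^i\eta_i+\sum\sigma(w_i)z^iy_i$. Apply bounded differences to the first term, given $w$ and $g'$. Apply Gaussian concentration to the second, given $w$.

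(c) Normalize $\|W\|_{\rm op}=1$, and put $W'_{ij}=\sigma(w_i)W_{ij}\overline{\sigma(w_j)}$. Then $\|W'\|_{\rm op}=1$ and $Z=\varepsilon^TW'\varepsilon$. Let
$$Z_1=\mathbb E[Z\mid w,g']=y^TW'y,\qquad Z_2=\mathbb E[Z\mid w]=\sum W'_{ij}H_{ij}.$$
We bound the three successive differences.

First,
$$Z-Z_1=\eta^T(W'+W'^T)y+\eta^TW'\eta .$$
The vector $(W'+W'^T)y$ has length at most $2\sqrt M$, and $\|W'\|_{\rm F}\le\sqrt M$. Bounded differences and Hanson–Wright, given $w$ and $g'$, yield $\|Z-Z_1\|_{\psi_1}=O(\sqrt M)$.

Second, $y\mapsto y^TW'y$ is $2\sqrt M$-Lipschitz on $[-1,1]^M$. Gaussian concentration, given $w$, yields $\|Z_1-Z_2\|_{\psi_2}=O(\sqrt M)$.

Third, changing $w_i$ affects only row $i$ and column $i$ of the matrix $(W'_{ij}H_{ij})$. By Cauchy–Schwarz, each row and column of this matrix has absolute sum at most $\|W'\|_{\rm op}\|H\|_{\rm op}\le1$. So $Z_2$ changes by at most 4, and $\|Z_2-\mathbb EZ\|_{\psi_2}=O(\sqrt M)$. ∎

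## 5. A digit expansion

The next lemma writes an integer polynomial exactly as a short sum of products of flat polynomials with coefficients $0,\pm1$.

**Lemma 6.** *Let $\ell=2^J$, $\gamma\ge J+1$ and $u\in\mathbb Z$. Let $T$ be an integer Laurent polynomial supported in $(u-\ell,u+\ell)$, with*
$$\|T\|_\infty\le\gamma\ell,\qquad \operatorname{ht}\bigl((G_J^\pm)^*\,T\bigr)\le\gamma\ell\quad\text{for both signs}.$$
*Then $T$ is a sum of at most $5\gamma$ products $UV$, where:*

* *$U$ and $V$ have coefficients in $\{0,\pm1\}$;*
* *$U$ is supported in $[0,\ell)$ and $V$ in $(u-2\ell,u+\ell)$;*
* *$\|U\|_\infty$ and $\|V\|_\infty$ are $O(\sqrt\ell)$, with an absolute constant.*

*Proof.* **Extracting digits.** Obtain $F_0^+$ and $F_0^-$ by rounding the coefficients of $T/2$ up and down, respectively. For $0\le j<J$, let $D_j$ be a flat signing of the set of positions where $F_j^++z^{-2^j}F_j^-$ has an odd coefficient. Put
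$$F_{j+1}^\pm=\tfrac12\bigl(F_j^+-D_j\pm z^{-2^j}F_j^-\bigr). \tag{3}$$
These polynomials have integer coefficients.

The total leftward shift is at most $1+2+\dots+2^{J-1}<\ell$. So all $F_j^\pm$ and $D_j$ are supported in $(u-2\ell,u+\ell)$, and (F3) gives $\|D_j\|_\infty=O(\sqrt\ell)$.

The two recursions give
$$G_{j+1}^+F_{j+1}^++G_{j+1}^-F_{j+1}^-=G_j^+(F_j^+-D_j)+G_j^-F_j^- .$$
Since $F_0^++F_0^-=T$, it follows that
$$T=\sum_{j<J}G_j^+D_j+G_J^+F_J^++G_J^-F_J^- . \tag{4}$$
The first $J$ products have the required form.

**Bounding the remainder.** The polynomials $2^{-j-1}(G_j^\pm)^*T$ satisfy (3) with $D_j=0$. Therefore the differences
$$E_j^\pm=F_j^\pm-2^{-j-1}(G_j^\pm)^*T$$
satisfy (3) as written. Their largest height is at most $1/2$ for $j=0$ and grows by at most $1/2$ at each step. Thus
$$\operatorname{ht}F_J^\pm\le\frac\gamma2+\frac{J+1}2\le\gamma .$$

Let $v_j=\max_{|z|=1}(|E_j^+|^2+|E_j^-|^2)^{1/2}$. Then $v_0\le\sqrt2\,\ell$, and the parallelogram law gives
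$$v_{j+1}\le\frac{v_j+\|D_j\|_\infty}{\sqrt2}.$$
Hence $v_J=O(\sqrt\ell)$. Since $\|G_J^\pm\|_\infty\le\sqrt{2\ell}$, we obtain $\|F_J^\pm\|_\infty=O(\gamma\sqrt\ell)$.

**Splitting the remainder.** Let $F$ be an integer polynomial supported in $(u-2\ell,u+\ell)$, with $\operatorname{ht}F\le2^i$ for some $i\ge1$. Take a flat signing $D$ of the positions of its odd coefficients, and write
$$F=\frac{F+D}2+\frac{F-D}2 .$$
Both halves are integer polynomials supported in the same interval. They have height at most $2^{i-1}$ and supremum norm at most $\frac12\|F\|_\infty+O(\sqrt\ell)$.

Let $K$ be the power of two with $\gamma\le K<2\gamma$. Repeated halving writes each $F_J^\pm$ as a sum of $K$ integer polynomials of height at most 1. The error terms form a geometric series, so each summand has supremum norm at most
$$\|F_J^\pm\|_\infty/K+O(\sqrt\ell)=O(\sqrt\ell).$$
Substituting in (4) gives $J+2K\le5\gamma$ products. ∎

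## 6. Halving the degree

**Proposition 7.** *There is a constant $C_1\ge1$ with the following property. Let $L$ be a power of two with $8\le L\le n/16$, let $\beta\ge\lambda$, and let $R$ be an $L$-residual with $\|R\|\le\beta L$. Then there are $O(\beta)$ blocks, of lengths $4L$ and $8L$, whose correlations added to $R$ give an $(L/2)$-residual of norm at most $C_1\sqrt{\beta\lambda}\cdot L/2$.*

*Proof.* Put
$$M=4L,\qquad \ell=L/8=2^J,\qquad \kappa=\sqrt{\beta\lambda},\qquad \mathcal U=\{4\ell,5\ell,\dots,32\ell\}.$$
Write $\Lambda_u=\Lambda_{u,\ell}$. Note that $J+1\le\lambda\le\kappa\le\beta$.

**Step 1: cancel $R$ in expectation.** Let $K=\lceil\beta/c_0\rceil$ and
$$\Theta_{ij}=-\frac{R_{i-j}}{K\,(M-|i-j|)}\qquad(0\le i,j<M).$$
This matrix is Hermitian with zero diagonal.

The operator $\mathcal D=\frac14(\mathrm{id}-\Lambda_{0,L})$ has norm at most $1/2$ for $\|\cdot\|$, by (F2). For $|s|\le L$ it multiplies the $s$th coefficient by $|s|/M$. Thus $\Theta$ is the Toeplitz matrix of $-(KM)^{-1}\sum_{j\ge0}\mathcal D^jR$, and
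$$\|\Theta^\sigma\|_{\rm op}\le\frac{2\beta L}{KM}\le c_0 .$$

Draw $B_1,\dots,B_K$ independently from the distribution in Lemma 5, and regard each as a block of length $4L$. There are $M-|s|$ pairs $(i,j)$ with $i-j=s$, so Lemma 5(a) gives $\mathbb E\rho(B_i^\sigma)=-R^\sigma/K$. The $4L$-residual $R'=R+\sum_i\rho(B_i)$ therefore satisfies
$$R'^\sigma=\sum_{i=1}^K\bigl(\rho(B_i^\sigma)-\mathbb E\rho(B_i^\sigma)\bigr). \tag{5}$$

We claim that some outcome satisfies
$$\|R'\|=O(\kappa L),\qquad \operatorname{ht}\bigl((G_J^\pm)^*\cdot\Lambda_uR'^\sigma\bigr)=O(\kappa L) \tag{6}$$
for all $u\in\mathcal U$, all $\sigma$ and both signs.

For fixed $z$ on the circle, $\rho(B_i^\sigma)(z)=|B_i^\sigma(z)|^2-M$. By Lemma 5(b), each summand of (5), evaluated at $z$, has $\psi_1$ norm $O(L)$.

Next let $G=G_J^\pm$, and let $x$ be the coefficient vector of $B^\sigma$ for one of the samples $B$. The coefficient of $z^p$ in $G^*\cdot\Lambda_u\rho(B^\sigma)$ is $\sum W_{ij}x_i\overline{x_j}$, where $W$ is the Toeplitz matrix of $\Lambda_u(z^pG)$. This matrix has zero diagonal because $\Lambda_u(0)=0$. By (F2),
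$$\|W\|_{\rm op}\le\|G\|_\infty\le\sqrt{2\ell}.$$
By Lemma 5(c), the centered coefficient also has $\psi_1$ norm $O(L)$.

By (F1), only $O(L)$ values and coefficients need to be controlled in (6). Apply Bernstein's inequality with $t$ a large multiple of $\lambda$, and take a union bound. With positive probability all these quantities are $O(L(\sqrt{K\lambda}+\lambda))=O(\kappa L)$. This proves the claim, and we fix such an outcome.

**Step 2: cut the large shifts into integer pieces.** Write $R'=\sum_{\nu=0}^{d-1}\xi^\nu S^{(\nu)}$, where each $S^{(\nu)}$ has integer coefficients. The Vandermonde matrix $(\sigma(\xi)^\nu)_{\sigma,\nu}$ is invertible. So each $S^{(\nu)}$ is a linear combination of the $R'^\sigma$, with coefficients depending only on $q$. By (6) and (F2),
$$\|\Lambda_uS^{(\nu)}\|_\infty=O(\kappa L),\qquad \operatorname{ht}\bigl((G_J^\pm)^*\cdot\Lambda_uS^{(\nu)}\bigr)=O(\kappa L).$$

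For $u\in\mathcal U$, obtain $T_{u,\nu}$ from $\Lambda_uS^{(\nu)}$ by rounding all coefficients down if $u/\ell$ is even, and up if $u/\ell$ is odd. The support stays in $(u-\ell,u+\ell)$, and the two displayed quantities change by at most $2\ell$. Hence Lemma 6 applies to each $T_{u,\nu}$, with $\gamma=O(\kappa)$.

Put
$$T=\sum_{u\in\mathcal U}\sum_\nu\xi^\nu T_{u,\nu}.$$
It is supported on positive exponents, and $\|T\|=O(\kappa L)$.

At any $s\ge4\ell=L/2$, the integer $S^{(\nu)}_s$ is divided between at most two consecutive tents from $\mathcal U$. If there are two shares, one is rounded down and the other up, so their sum is unchanged. Therefore $T_s=R'_s$ for all $s\ge L/2$. It follows that
$$R'-T-T^*\ \text{ is an $(L/2)$-residual of norm }O(\kappa L). \tag{7}$$

**Step 3: realize $-T-T^*$ by blocks.** For each product $UV$ in the expansion of $T_{u,\nu}$ given by Lemma 6, put
$$X=U^*-\xi^\nu V .$$
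Here $U^*$ is supported in $(-\ell,0]$ and $V$ in $(2\ell,33\ell)$. So $X$ has coefficients in $\mu\cup\{0\}$, and
$$\rho(X)=\rho(U)+\rho(V)-\xi^\nu UV-(\xi^\nu UV)^* .$$

Choose an interval of $8L=64\ell$ integers containing the support of $X$, and divide it into 16 intervals of length $L/2$. In each of them, take a flat signing of the positions not used by $X$. These 16 polynomials, together with $X$, form a block of length $8L$.

Each of $U$, $V$ and the 16 signings is supported in an interval of at most $L/2$ integers and has norm $O(\sqrt L)$. By (1), the correlation of the block equals $-\xi^\nu UV-(\xi^\nu UV)^*$ plus an $(L/2)$-residual of norm $O(L)$.

There are $O(\kappa)$ such blocks. Their total correlation is $-T-T^*$ plus an $(L/2)$-residual of norm $O(\kappa L)$. By (7), adding it to $R'$ gives an $(L/2)$-residual of norm $O(\kappa L)$. We have used $K+O(\kappa)=O(\beta)$ blocks. ∎

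## 7. Proof of Theorem 1

**Lower bound.** Apply $\sigma\in\Gamma$ to the identity $\sum_{i=1}^NB_iB_i^*=Nn$, evaluate on the circle, and discard the members outside $\mathcal A$. This gives $P(\mathcal A)\le N$.

**Upper bound.** Put $P=P(\mathcal A)$, and recall that $r\le P$. If $n<128$, split each $A_i$ into monomials. This gives blocks of correlation zero, and their expansions show that $N(\mathcal A)\le128r\le128P$.

Now let $n\ge128$. Lemma 4 gives $r$ blocks whose total correlation is an $L_0$-residual of norm at most $\beta_0L_0$, where $\lambda\le\beta_0=O(P+\lambda)$. Apply Proposition 7 repeatedly, with
$$L_{j+1}=L_j/2,\qquad \beta_{j+1}=C_1\sqrt{\beta_j\lambda},$$
until $L_j=4$. There are fewer than $\lambda$ rounds, and $\beta_j\ge\lambda$ throughout.

Since $\beta_{j+1}\le\frac12\beta_j+\frac12C_1^2\lambda$, we have $\beta_j\le2^{-j}\beta_0+C_1^2\lambda$. Hence
$$\sum_j\beta_j=O(P+\lambda^2). \tag{8}$$

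We are left with a 4-residual $R$ with $\|R\|=O(P+\lambda)$. All conjugates of its coefficients $R_1,R_2,R_3$ are $O(P+\lambda)$. By the Vandermonde argument in Step 2, so are their integer coordinates in the basis $1,\xi,\dots,\xi^{d-1}$. Thus each $R_s$ is a sum of $O(P+\lambda)$ elements of $\mu$.

For each summand $\omega$ of $R_s$, take the block of length 4 whose parts are $1-\omega z^s$ and the two remaining monomials. Its correlation is $-\omega z^s-\overline\omega z^{-s}$. These blocks cancel $R$ exactly.

By (8), we now have $O(P+\lambda^2)$ blocks with total correlation zero. Each length is $n$ or a power of two at most $n/2$. Expand each block into 128 sequences. By (2), the resulting list contains $A_1,\dots,A_r$ and has total correlation zero. Lemma 3 turns it into a complementary set of length $n$ and size $O(P+\lambda^2)$ containing $\mathcal A$. ∎

**Remark 8 (distinct members).** For $r=1$ the members can be made distinct. For bounded $n$, use all $2^n$ sign changes of $A$.

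For large $n$, split off monomials so that all 128 parts of the first block are nonzero. The bound of Lemma 4 still holds, and the resulting 256 sequences $\pm B$ are distinct.

Let $n/8<2^p\le n/4$. In Lemma 3, write $n-M$ as a sum of exactly $h$ powers of two, the last being $2^p$. For this last piece, use a different Golay pair in each batch. The $p!\,2^p$ standard binary Golay sequences [3] split into quadruples $\{\pm G,\pm G'\}$ with $(G,G')$ a Golay pair. There are only $O(n)$ batches, so each can have its own quadruple, avoiding the last $2^p$ entries of the first 256 sequences.

Members of different batches then differ in their last $2^p$ entries. Within a batch, the tails $\pm Y_i$ are distinct, because the rows of a Hadamard matrix are distinct up to sign and $G'\ne\pm G$.

**Remark 9 (the conjugates are necessary).** Let $q=8$, and choose the entries independently with $\Pr(a_i=\omega)=(1+\operatorname{Re}\omega^3)/8$. Then $\mathbb Ea_i=0$ and $\mathbb Ea_i^3=1/2$. With high probability $\operatorname{PMEPR}(A)=O(\log n)$, while
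$$N(A)\ge P(A)\ge\frac1n\Bigl|\sum a_i^3\Bigr|^2\ge \frac n5 .$$
So $P$ cannot be replaced by the PMEPR for general $q$.

## 8. Proof of Corollary 2

**Part 1.** By bounded differences and (F1), a uniformly random sequence of any length $n\ge2$ has $P(A)=O(\log n)$ with probability at least $1-1/n$. Theorem 1 then gives $N(A)=O(m^2)$.

A bound below $n$ in Theorem S requires $j=m-k\ge2$. The number of admissible restrictions in $j$ variables is
$$\tfrac12\,j!\,q^{j+1}\le q^{(3/4)2^j}.$$
This is an equality for $j=2$, and it follows for larger $j$ by induction, since $(j+1)q\le q^{(3/4)2^j}$. So each of the at most $2^m$ choices of restricted variables accounts for at most $q^{3n/4}$ sequences.

**Part 2.** The dual of $\mathrm{RM}(t,m)$ has minimum distance $2^{t+1}$ [18]. So any $2^{t+1}-1$ entries of a random codeword are independent and uniform. With $p=2^t-1$, the moment $\mathbb E|A_f(z)|^{2p}$ is therefore the same as for independent signs, namely $O_t(n^p)$.

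Markov's inequality and (F1) give $P(A_f)\le4m\,n^{1/p}$ with probability $1-O_t(m^{-p})$. Theorem 1 gives the stated bound.

The quadratic terms of $f$ form a uniformly random graph on $m$ vertices. If Theorem S applies with $m-k=j$, then setting the restricted variables to zero shows that this graph has an induced path on $j$ vertices. The expected number of such paths is at most $m^j2^{-\binom j2}$. The sum of this over $j\ge3\log_2m$ tends to zero. Hence $2^{k+1}>n/m^3$ for almost all $f$.

**Part 3.** Choose $c$ small and $N_0$ large. By the first paragraph of part 1, at least half of the sequences $A$ of length $2^j$ lie in a complementary set $(B_i)$ of size at most $N/2$. The sequences
$$B_i(z)\,G_{m-j}^\pm\bigl(z^{2^j}\bigr)$$
form a complementary set of length $n$ and size at most $N$. It contains $A(z)G_{m-j}^+(z^{2^j})$, and these products are distinct for distinct $A$.

On the other hand, Theorem S with $2^{k+1}\le N$ covers at most
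$$2^m\,(m!\,q^{m+1})^{N/2}=2^{O(Nm\log m)}$$
sequences. ∎
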